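\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Stellar}{Stellar}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\title{Lefschetz Properties, Joins and Stellar Subdivisions\\ in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Babson and Nevo proved that the strong-Lefschetz property of homology spheres is preserved by joins in characteristic zero and by stellar subdivisions over the reals, and asked about other fields. We show that joins preserve the property if and only if the characteristic is $0$ or $2$. The theorem on stellar subdivisions holds over every infinite field, and its assumption on the link can be omitted exactly in characteristic $2$. We also prove that the barycentric subdivision of every homology sphere is strong-Lefschetz, in every characteristic.
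\end{abstract}

\section{Introduction}
This paper answers the following question.
\begin{problem}[{Babson and Nevo \cite[Remarks 1.3 and Problem 2.4]{BN}}]\label{prob}
Do joins and stellar subdivisions of homology spheres preserve the strong-Lefschetz property in positive characteristic?
\end{problem}

Throughout, $\F$ is an infinite field of characteristic $p\ge0$, and complexes are finite. The \emph{rank} of a complex is its dimension plus one. A \emph{homology sphere} is a pure complex in which the link of each face, including the empty one, has the $\F$-homology of a sphere of its own dimension.

Let $K$ be a homology sphere of rank $d$ with face ring $\F[K]$. Let $\Theta=(\theta_1,\dots,\theta_d)$ and $\omega$ be generic linear forms, and put $A(K)=\F[K]/(\Theta)$. We call $K$ \emph{strong-Lefschetz} (SL) if
\[\omega^{d-2i}:A(K)_i\longrightarrow A(K)_{d-i}\]
is bijective for all $i\le d/2$. We call it \emph{weak-Lefschetz} (WL) if multiplication by $\omega$ has maximal rank in every degree. Either property implies McMullen's $g$-conditions for $K$, as in Stanley's proof for polytopes \cite{St80}.

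Babson and Nevo \cite[Theorem 1.2]{BN} proved three preservation results. Connected sums preserve SL over any field. Joins preserve SL if $p=0$. Over $\mathbb R$, the stellar subdivision $\Stellar(F,K)$ is SL whenever $K$ and $\lk(F,K)$ are.

Since then, following Adiprasito's work \cite{Ad}, it was shown that for $p=2$ every homology sphere is SL \cite{PP,APP,KX}. This transfers to characteristic zero for spheres that are homology spheres over $\F_2$. For odd $p$, partial results are in \cite{KLS}. A Lefschetz theorem over all fields was announced in an early version of \cite{APP}, but Adiprasito and Hakavuori \cite[Appendix B]{AH} found a rational homology sphere that is not WL in characteristic zero. So the preservation theorems are not special cases of a general Lefschetz theorem. Our main result determines the characteristics in which they hold.

\begin{theorem}\label{main}
The following holds for homology spheres over $\F$.

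(1) The join of two SL homology spheres is always SL if and only if $p\in\{0,2\}$. For odd $p$ there is an SL homology sphere $K$ of rank $375p+691$ such that $K*K$ is not SL.

(2) For every $p$, if $K$ is SL then so is its join with the boundary of a simplex, and if $\lk(F,K)$ is also SL then so is $\Stellar(F,K)$. The assumption on the link can be omitted if and only if $p=2$.

(3) For every $p$, the barycentric subdivision of any homology sphere, SL or not, is SL.
\end{theorem}

\begin{remarks}
(1) The positive cases of part (1) are the results of \cite{BN} and \cite{PP,APP,KX} quoted above. The new statement is the failure for every odd $p$.

(2) The proof in \cite{BN} reduces the join to multiplication by $x+y$ on the algebras $\F[x,y]/(x^a,y^b)$. This has maximal rank in every characteristic, and so do its powers if $p>a+b-2$, see \cite{Cook}. Hence a join of SL spheres is always WL, and it is SL if its rank is less than $p$. Our examples are thus extreme in two ways: their rank is linear in $p$, and they fail already at $\omega^2$.

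(3) Murai \cite[Proposition 3.2]{Mu} showed in every characteristic that $\Stellar(F,K)$ is SL if $K$ and $\lk(F,K)*\partial(F\setminus v)$ are, for some $v\in F$. We use his degeneration. What was missing for part (2) is Lemma \ref{simplex} below. For the WL property under stellar subdivisions see B\"ohm and Papadakis \cite{BP}.

(4) Weaker Lefschetz properties of barycentric subdivisions, for Cohen--Macaulay complexes, appear in \cite{KN,MY,AY}. Fan \cite{Fan} obtained the WL property for rational homology spheres after subdividing middle-dimensional faces. Part (3) is the case $X=\{\emptyset\}$ of Theorem \ref{relative}, which also allows any subcomplex $X$ to be left unsubdivided.
\end{remarks}

In Section \ref{s2} we extend the Lefschetz condition to modules and treat joins with the boundary of a simplex. Section \ref{s3} deals with stellar and barycentric subdivisions and proves Theorem \ref{main}(3). In Section \ref{s4} we embed complexes in homology spheres and complete the proof of Theorem \ref{main}(2). Section \ref{s5} constructs the examples for Theorem \ref{main}(1).

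\section{Strong-Lefschetz and join with the boundary of a simplex}\label{s2}
As intermediate objects we need \emph{Boolean complexes} (simplicial posets). These are regular CW complexes whose closed cells are simplices, so that different faces may have the same vertex set. The face ring $\F[\Delta]$ of such a complex \cite{St91} has a basis of monomials $x_\sigma x^m$, where $\sigma$ is a face, $\deg x_\sigma=|\sigma|$, and $x^m$ is a monomial in the vertices of $\sigma$. For a vertex $v\notin\sigma$, the product $x_vx_\sigma$ is the sum of the $x_\tau$ over all faces $\tau\supset\sigma$ with vertex set $\sigma\cup v$. We regard $\F[\Delta]$ as a graded module over the polynomial ring on the vertices. Subcomplexes give quotients, and joins give tensor products. The factors of a tensor product always have disjoint sets of variables.

We use two standard facts \cite{St91,St96}.

\smallskip
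\noindent(F1) The face ring of a Boolean homology sphere $K$ of rank $d$ is Gorenstein, so $A(K)$ has Poincar\'e duality with top degree $d$. The face ring of a homology ball $W$ of rank $d$ is Cohen--Macaulay, and multiplication pairs $A(W)_i$ perfectly with $(I/\Theta I)_{d-i}$, where $I$ is spanned by the monomials on interior faces. (The second statement follows from the first by coning off the boundary.)

\smallskip
\noindent(F2) Let $\Delta$ have rank at most $d$, and let $I$ be $\F[\Delta]$ or the kernel of restriction to a subcomplex. For $d$ generic forms $\Theta$, the space $I/\Theta I$ is spanned by the elements $x_\sigma\in I$.

\smallskip
Let $M$ be a finitely generated, nonnegatively graded module over a polynomial ring. We say that $M$ has property $\LL(d,c)$ if, for $d$ generic linear forms $\Theta$ and a generic linear form $\omega$, the map
\[\omega^{c-2i}:(M/\Theta M)_i\longrightarrow(M/\Theta M)_{c-i}\]
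is onto for every integer $i<c/2$. Equivalently, $M/\Theta M$ is a finite direct sum of \emph{strings}, that is, cyclic $\F[\omega]$-modules living in an interval of degrees $[l,h]$, each with $l+h\le c$. By semicontinuity it suffices to check this for one choice of forms. For $i<d/2$ and generic forms put
\[C^d_i(M)=\big(M/(\Theta,\omega^{d-2i})M\big)_{d-i}.\]
Thus $\LL(d,d)$ means that all $C_i^d(M)$ vanish. We apply both notions to complexes through their face rings. A homology sphere of rank $d$ is SL if and only if it has $\LL(d,d)$.

The following rules are immediate. For the second, use separate forms on the two factors and take $\omega$ on the first.

\smallskip
\noindent(L1) Property $\LL(d,c)$ passes to quotients and extensions, and implies $\LL(d',c')$ for $d'\ge d$ and $c'\ge c$. Raising all degrees by one raises $c$ by two.

\smallskip
\noindent(L2) Suppose that $M$ has $\LL(d,c)$, and that $N$ modulo some $k$ linear forms vanishes in degrees above $n$. Then $M\otimes N$ has $\LL(d+k,c+2n)$. We may take $n=0$ for a simplicial complex on $k$ vertices, and $n=k$ for a module as in (F2) on a complex of rank $k$.

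\begin{lemma}\label{simplex}
If $M$ has $\LL(d,c)$ and $\sigma$ is an $m$-simplex, then $M\otimes\F[\partial\sigma]$ has $\LL(d+m,c+m)$.
\end{lemma}
\begin{proof}
Choose $\Theta,\omega$ for $M$, and let $x_0,\dots,x_m$ be the variables of $\sigma$. For generic scalars $b_j$ put $y=x_0-b_0\omega$, and add to $\Theta$ the forms $x_j-y-b_j\omega$ for $1\le j\le m$. The quotient is $(M/\Theta M)[y]/(f)$, where $f=\prod_{j=0}^m(y+b_j\omega)$. We take $y$ as the Lefschetz element.

Consider a string $[l,h]$ of $M/\Theta M$, and put $a=h-l+1$, $s=c+m-2i$ and $n=c+m-i-l$. We must show that $\F[y,\omega]/(\omega^a,y^s,f)$ vanishes in degree $n$. Every monomial of degree $n$ outside $(\omega^a,y^s)$ is divisible by
\[\omega^{\max(0,n-s+1)}\,y^{\max(0,n-a+1)}.\]
This has degree at least $2n-s-a+2$, which is at least $m+1$ because $l+h\le c$. So the vanishing holds when $f$ is replaced by a suitable monomial of degree $m+1$. It then holds for a generic product of $m+1$ linear forms, and up to a scalar $f$ is such a product.
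\end{proof}

\section{Lefschetz properties and stellar subdivisions}\label{s3}
Let $\Delta$ be a Boolean complex and $F$ a face with $|F|\ge2$. Assume that its closed star is a simplicial complex $\Gamma=F*L$, where $L$ is a homology sphere of rank $d-|F|$. Let $w$ be a new vertex and put $\hat\Delta=\Delta\cup(w*\Gamma)$. Removing the faces that contain $F$ from $\hat\Delta$ gives $\Delta'=\Stellar(F,\Delta)$.

Let $M,\hat M,M'$ be the face rings of $\Delta,\hat\Delta,\Delta'$. We also allow a relative version. In it, $U$ is a set of vertices meeting $F$, and $M,\hat M,M'$ are the ideals spanned by the monomials on faces that meet $U\cup w$. In both versions
\[M=\hat M/x_w\F[w*\Gamma],\qquad M'=\hat M/x_F\F[w*\Gamma].\]
In this section we write $C_i$ for $C_i^d$.

\begin{lemma}\label{stellar}
If $L$ is SL, then $\dim C_i(M')\le\dim C_i(M)$ for all $i<d/2$. The Hilbert series of $M'$ and $M$ differ by $q(t)/(1-t)^d$, where $q(t)=t^dq(1/t)$.
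\end{lemma}
\begin{proof}
Fix $v\in F$. The substitution $x_v\mapsto x_v+\lambda x_w$ is an automorphism of $\F[w*\Gamma]$ which is the identity modulo $x_w$. It therefore extends to $\hat M$. So for $\varepsilon\neq0$, up to a linear change of variables, $M'$ is isomorphic to
\[M_\varepsilon=\hat M/(\varepsilon x_F+x_wx_{F\setminus v})\F[w*\Gamma].\]
By semicontinuity $\dim C_i(M')\le\dim C_i(M_0)$. Moreover $M_0$ and $M'$ have the same Hilbert series.

Put $\Lambda=\partial(F\setminus v)*L$. There is an exact sequence
\[0\longrightarrow x_w\F[w*v*\Lambda]\longrightarrow M_0\longrightarrow M\longrightarrow0 .\]
By Lemma \ref{simplex}, $\Lambda$ has $\LL(d-2,d-2)$. Hence the left term has $\LL(d,d)$, and $C_i(M_0)\cong C_i(M)$. Finally, $q(t)$ is $t$ times the $h$-polynomial of $\Lambda$.
\end{proof}

Lemmas \ref{simplex} and \ref{stellar} prove the first sentence of Theorem \ref{main}(2). The next lemma will show that a subdivision can also remove a failure of the Lefschetz property.

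\begin{lemma}\label{trace}
Let $|F|=d-i$ and $s=d-2i>0$. Suppose that $u\in(M/\Theta M)_i$ satisfies $\omega^su=0$ and has nonzero image in $\F[\Gamma]/(\Theta)$. Then $C_i(\hat M)\to C_i(M)$ is an isomorphism.
\end{lemma}
\begin{proof}
The ring $E=\F[w*\Gamma]/(\Theta)$ is free over $\F[\omega]$, with $h_j(L)$ generators of degree $j$. Since $L$ is a homology sphere of rank $i$, the space $(E/\omega^sE)_{i+s-1}$ is one-dimensional. Multiplication by $x_w$ maps this space onto the kernel of the surjection $C_i(\hat M)\to C_i(M)$.

Lift $u$ to $\hat u\in\hat M$, and write $\omega^s\hat u\equiv x_wf$ modulo $\Theta\hat M$, with $f\in\F[w*\Gamma]_{i+s-1}$. Then $x_wf$ is zero in $C_i(\hat M)$, so it suffices to show that $f\notin\omega^sE$. If $f=\omega^sf'$ in $E$, then $\omega^s(\hat u-x_wf')=0$ in $E$. By freeness $\hat u\in x_wE$, so $u$ restricts to zero on $\Gamma$, a contradiction.
\end{proof}

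For a subcomplex $X$ of $K$, let $K_X$ be obtained by stellar subdivisions at all faces of $K$ outside $X$ with at least two vertices, in order of decreasing size. Then $X\subseteq K_X$, and $K_{\{\emptyset\}}$ is the barycentric subdivision $\sd K$.

\begin{theorem}\label{relative}
Let $K$ be a Boolean homology sphere of rank $d$ and $X$ a subcomplex. Then restriction $C_i(K_X)\to C_i(X)$ is an isomorphism for all $i<d/2$. In particular, $K_X$ is SL if and only if $X$ has $\LL(d,d)$.
\end{theorem}
\begin{proof}
We use induction on $d$, the case $d\le1$ being clear. Fix $i$. When a face $F$ is about to be subdivided, its closed star in the current complex $\Delta$ is the simplicial complex $F*\sd\lk(F,K)$. Its link is SL by induction, so Lemma \ref{stellar} applies. Let $\Delta\setminus F$ consist of the faces not containing $F$. This is a subcomplex of both $\Delta$ and $\Delta'$.

We claim that if $|F|\ge d-i$, then the surjection $C_i(\Delta')\to C_i(\Delta\setminus F)$ is an isomorphism. If $C_i(\Delta)\to C_i(\Delta\setminus F)$ is an isomorphism, this follows from Lemma \ref{stellar}. Otherwise $|F|=d-i$ and $x_F\ne0$ in $C_i(\Delta)$. By Poincar\'e duality there is then $u\in A(\Delta)_i$ with $\omega^{d-2i}u=0$ and $ux_F\ne0$. So $u$ is nonzero on the closed star of $F$, and Lemma \ref{trace} gives $C_i(\hat\Delta)\cong C_i(\Delta)$. Dividing both sides by $x_F$ proves the claim.

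Apply the claim repeatedly. Once all faces outside $X$ of size at least $d-i$ have been subdivided, $C_i$ of the current complex equals $C_i$ of the complex obtained from $K$ by deleting these faces. By (F2) this is $C_i(X)$. The remaining subdivisions do not increase $\dim C_i$, and $C_i(K_X)$ maps onto $C_i(X)$.
\end{proof}

Taking $X=\{\emptyset\}$ proves Theorem \ref{main}(3).

Call a Boolean homology sphere or ball \emph{hereditary} if every interior face has a simplicial closed star and an SL link. In a sphere all faces, including the empty one, count as interior.

\begin{corollary}\label{hered}
Being hereditary is preserved by joins with a simplex or its boundary, and by stellar subdivisions at interior faces. Barycentric subdivisions of Boolean homology spheres are hereditary.
\end{corollary}
\begin{proof}
After one of these operations, the link of an interior face is of one of three kinds. It is an old interior link, or the join of one with the boundary of a simplex, or the stellar subdivision of one at a face whose link is again an old interior link. Apply Lemmas \ref{simplex} and \ref{stellar}.

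For the last statement, $\sd K$ is SL by Theorem \ref{relative}. The link of the barycenter of $F$ arises from $\partial F*\sd\lk(F,K)$ by stellar subdivisions, so it is hereditary by induction on the rank.
\end{proof}

\section{Subcomplexes of homology spheres}\label{s4}
By Theorem \ref{relative}, we can build SL spheres with a prescribed subcomplex once we can embed that subcomplex in some homology sphere. Call a map \emph{acyclic} if all its point preimages are nonempty and $\F$-acyclic.

\begin{lemma}\label{collapse}
Let $X$ be a Boolean complex, $P$ a compact subpolyhedron of $S^m$, and $g:P\to|X|$ an acyclic PL map. Then $X$ is a subcomplex of a Boolean homology sphere of dimension $m$, which is simplicial if $X$ is.
\end{lemma}
\begin{proof}
We use three facts from \cite[Chapter I]{Hu}. Every subdivision is refined by an iterated derived subdivision. A subdivision of the target of a simplicial map lifts to the source. A subdivision of a subcomplex extends to the whole complex. Hence there is a triangulation $T$ of $S^m$, with $P$ as a subcomplex, for which $g$ is simplicial onto an iterated derived subdivision of $X$. Replacing $T$ by $T_P$, we may assume that $P$ is induced.

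A stellar subdivision at $F$ maps simplicially onto the original complex, by sending the new vertex to a vertex of $F$. The point preimages are points and segments. Composing $g$ with such maps, we obtain a simplicial map $\pi:P\to X$. It is acyclic by the Vietoris--Begle theorem.

The faces of $T_P$ outside $P$ are the pairs $(\rho;\tau_1\subsetneq\dots\subsetneq\tau_r)$, where $r\ge1$, the $\tau_j$ are faces of $T$ outside $P$, and $\rho$ is a face of the simplex $\tau_1\cap P$. Define $K$ to consist of $X$ and the pairs $(\sigma;\tau_1\subsetneq\dots\subsetneq\tau_r)$ with $\sigma$ a face of $\pi(\tau_1\cap P)$. This is a Boolean complex, and it is simplicial if $X$ is.

The map $\pi$ extends to a simplicial map $T_P\to K$. Its point preimages over $K\setminus X$ are nonempty and convex, so it is acyclic. Let $x\in K$ have preimage $Q$. The Vietoris--Begle theorem and duality in $S^m$ give
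\[H_*(K)\cong H_*(S^m),\qquad H_*(K,K\setminus x)\cong H_*(S^m,S^m\setminus Q)\cong H^{m-*}(Q).\]
Hence $K$ is a homology sphere of dimension $m$.
\end{proof}

Adiprasito and Hakavuori \cite[Appendix B]{AH} placed the complete $3$-skeleton on nine vertices in a rational homology $6$-sphere, using $2$-torsion in vertex links. We need a version of this for larger complexes, and we obtain it through the same kind of singularity. Part (b) below is the only place where our constructions use $p\ne2$.

\begin{proposition}\label{embed}
(a) A Boolean complex of dimension $k$ is a subcomplex of a Boolean homology sphere of dimension $2k+1$, which is simplicial if the complex is.

(b) If $p\ne2$, every $3$-dimensional simplicial complex $Y$ is a subcomplex of a simplicial homology sphere of dimension $6$.
\end{proposition}
\begin{proof}
Part (a) follows from general position and Lemma \ref{collapse}.

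For (b) we recall the van Kampen obstruction. For a $3$-dimensional simplicial complex $P$, let $[s]\in H^3(P;\mathbb Z)$ be the class of an oriented $3$-simplex $s$. Let $V(P)$ be the quotient of $H^3(P;\mathbb Z)\otimes H^3(P;\mathbb Z)$ by the relations $a\otimes b=-b\otimes a$, and $[s]\otimes[t]=0$ whenever $s$ and $t$ meet. For a general position PL map $f:P\to\mathbb R^6$, put
\[o(P)=\sum_{\{s,t\}}(fs\cdot ft)\,[s]\otimes[t]\in V(P),\]
the sum being over pairs of disjoint $3$-simplices. This class does not depend on $f$, and composing $f$ with a reflection shows that $2o(P)=0$. By the theorem of van Kampen, Shapiro and Wu, $P$ has a PL embedding in $\mathbb R^6$ if and only if $o(P)=0$; see \cite{FKT}.

Let $c:|Y|\to|Y|$ be an acyclic PL map sending a neighborhood of each vertex $v$ to $v$. Suitable simplicial maps $\sd^2Y\to\sd Y\to Y$, as in the previous proof, provide one. For each $3$-simplex $\sigma$ and each $v\in\sigma$, choose a small $3$-simplex $B_{\sigma,v}\subset c^{-1}(v)$ with vertex $v$ and otherwise interior to $\sigma$. Remove its interior, and attach a $3$-cell $e_{\sigma,v}$ to $\partial B_{\sigma,v}$ by the suspension of a double cover of a circle. Call the result $P$, and triangulate it.

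Since $p\ne2$, the space $\partial B_{\sigma,v}\cup e_{\sigma,v}$ is $\F$-acyclic. So $c$ induces an acyclic PL map $P\to|Y|$. By Lemma \ref{collapse} it remains to prove that $o(P)=0$.

The coherently oriented $3$-simplices in what is left of $\sigma$ all have the same class $[\sigma]$. Those in $e_{\sigma,v}$ all have the same class $[e_{\sigma,v}]$. With suitable orientations $[\sigma]=2[e_{\sigma,v}]$, and the classes $[\sigma]$ satisfy the relations of $H^3(Y;\mathbb Z)$. The product of two of these classes vanishes in $V(P)$ if the two pieces have a common vertex of $Y$ in their closures.

Take a linear general position map $f:Y\to\mathbb R^6$. If the $B_{\sigma,v}$ are small enough, changing $f$ near the vertices gives a general position map of $P$. Each new double point involves two pieces with a common vertex, so it contributes zero. Thus $o(P)=\sum(f\sigma\cdot f\tau)[\sigma]\otimes[\tau]$, summed over disjoint pairs of $3$-simplices of $Y$.

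For $v\in\sigma$ and $v'\in\tau$, consider the element
\[\psi(\sigma,\tau)=[e_{\sigma,v}]\otimes[\tau]=2[e_{\sigma,v}]\otimes[e_{\tau,v'}]=[\sigma]\otimes[e_{\tau,v'}]\]
of $V(P)$. These expressions show that it is independent of $v$ and $v'$, is skew-symmetric, respects the relations of $H^3(Y;\mathbb Z)$ in each argument, and vanishes if $\sigma$ meets $\tau$. So it defines a homomorphism $\psi:V(Y)\to V(P)$, and
\[o(P)=2\psi(o(Y))=\psi(2o(Y))=0.\qedhere\]
\end{proof}

Let $Y_{r,g}$ be the join of $g$ sets of $r$ points. If $p\ne2$ and $4\mid g$, then by taking joins in Proposition \ref{embed}(b),
\begin{equation}\label{dense}
Y_{r,g}\text{ is a subcomplex of a homology sphere of rank }7g/4 .
\end{equation}
The ideal of $\F[Y_{r,g}]$ generated by its facets is the direct sum of the $r^g$ modules $x_G\F[G]$. The quotient by this ideal has dimension $O(r^{g-1})$ in each degree. We exploit this with the following count.

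\begin{lemma}\label{count}
Fix $d,i,a$. Let $I_r\subset\F[X_r]$ be ideals such that $\F[X_r]/I_r$ has dimension $O(r^{a-1})$ in each degree. Suppose that $I_r$ is a direct sum of $r^a$ submodules $N$, each with $C^d_i(N)\ne0$. Then $C_i^d(X_r)\ne0$ for large $r$.
\end{lemma}
\begin{proof}
We have $\dim C_i^d(I_r)\ge r^a$. The kernel of $C_i^d(I_r)\to C_i^d(X_r)$ is a quotient of the degree $d-i$ part of the first Koszul homology of $(\Theta,\omega^{d-2i})$ on $\F[X_r]/I_r$. It therefore has dimension $O(r^{a-1})$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}(2)]
For $p=2$ every homology sphere is SL. Let $p\ne2$, let $T$ consist of $14$ isolated points, and let $F$ be an edge. Each of $T$ and $F$ lies in a circle. By (\ref{dense}), $X=Y_{r,16}*T*F$ is a subcomplex of a homology sphere $K^0$ of rank $32$. By (L2) it has $\LL(32,32)$, so $K=K^0_X$ is SL.

The complex $\Stellar(F,K)$ contains $X_r=Y_{r,16}*T*w*\partial F$. For a facet $G$ of $Y_{r,16}$, let $N=x_G\F[G*T*w*\partial F]$. This module is generated in degree $16$, and $\dim N_{17}=33$. Hence $C^{32}_{15}(N)\ne0$. By Lemma \ref{count}, $\Stellar(F,K)$ is not SL for large $r$.
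\end{proof}

\section{Strong-Lefschetz and join in odd characteristic}\label{s5}
Let $p$ be an odd prime. The map $\omega^2$ across the middle degree of a square will fail to be onto; that is, we want $M$ with $\LL(d,d)$ and $C^{2d}_{d-1}(M\otimes M)\ne0$. We first find such an $M$ among Boolean spheres, then among ideals in face rings of simplicial complexes, and finally among simplicial homology spheres.

\begin{proposition}\label{step1}
There is an SL Boolean homology sphere $\Sigma$ of rank $e=3p+5$ such that $\omega^2:A(\Sigma*\Sigma)_{e-1}\to A(\Sigma*\Sigma)_{e+1}$ is not injective.
\end{proposition}
\begin{proof}
Put $N=\{1,\dots,p+2\}$, and $\beta_k=\{0\}\cup(N\setminus k)$ for $k\in N$. Define a Boolean complex $X_1$ on the vertices $0,1,\dots,2p+4$ with two kinds of faces:
\begin{itemize}
\item the subsets $\sigma$ with $|\sigma|\le p+2$, except the $\beta_k$;
\item the pairs $(\sigma,j)$ with $j\in N$, $\{0,j\}\subseteq\sigma$ and $|\sigma|\le p+2$.
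\end{itemize}
The face of $(\sigma,j)$ on a vertex set $\tau\subsetneq\sigma$ is $(\tau,j)$ if $\{0,j\}\subseteq\tau$, and $\tau$ otherwise.

As a module, $\F[X_1]$ is generated by $1$ and the degree two elements $y_j$ belonging to the edges $(\{0,j\},j)$. Counting the faces on each vertex set shows that its only relations of degree at most $p+2$ are
\[\prod_{v\in\beta_k}x_v=\sum_{j\in N\setminus k}\Big(\prod_{v\in N\setminus\{j,k\}}x_v\Big)y_j\qquad(k\in N).\]

Set all variables equal to $z$, which takes $2p+4$ linear forms. Then $z^{p+3}\cdot1=0$, and $z^p$ kills each $f_k=\sum_{j\ne k}y_j-z^2$. The matrix of size $p+2$ with zero diagonal and all other entries $1$ has determinant $\pm(p+1)\ne0$. So $1$ and the $f_k$ generate the quotient over $\F[z]$. It is thus a quotient of a sum of strings $[0,p+2]$ and $[2,p+1]$, and $X_1$ has $\LL(2p+4,p+3)$.

Let $X_2$ be the Boolean sphere formed by two simplices on the same $p+1$ vertices, glued along their boundaries. Its face ring is free over the polynomial ring, with generators of degrees $0$ and $p+1$. The complex $X=X_1*X_2$ has $e+1$ vertices, and it has $\LL(e,e)$ by (L2). By Proposition \ref{embed}(a) applied to $X_1$, it lies in a Boolean homology sphere of rank $e$. By Theorem \ref{relative} it lies in an SL one, $\Sigma$.

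Divide each of $\F[X_1]$ and $\F[X_2]$ by the submodule generated by $1$, and let $E$ be the tensor product. This is a quotient module of $\F[X]$. It has generators $\epsilon_j$, $j\in N$, of degree $p+3$. Its relations are
\[r_k=\sum_{j\in N\setminus k}\Big(\prod_{v\in N\setminus\{j,k\}}x_v\Big)\epsilon_j\qquad(k\in N)\]
together with relations of higher degree.

Consider $E\otimes E$ modulo $2e$ generic forms and $\omega^2$. The $2e+2$ variables become elements $b_v(t+a_v\omega)$ of $\F[t,\omega]/(\omega^2)$, with $b_v\neq0$. For each $j$,
\[\sum_{k\in N\setminus j}\ \prod_{v\in N\setminus\{j,k\}}(t+a_v\omega)=(p+1)t^p+p\,t^{p-1}\omega\sum_{v\in N\setminus j}a_v=t^p .\]
Hence
\[r:=\sum_k\Big(\prod_{v\in N\setminus k}b_v^{-1}\Big)r_k=t^p\epsilon,\qquad\text{where }\epsilon=\sum_jb_j^{-1}\epsilon_j .\]
Likewise $r'=t^p\epsilon'$ in the second factor.

In degree $2(p+3)+p=e+1$, the free module on the $\epsilon_j\otimes\epsilon'_{j'}$ has dimension $2|N|^2$. There are $2|N|^2$ relations in that degree, namely $r_k\otimes\epsilon'_j$ and $\epsilon_j\otimes r'_k$. They are dependent, since $r\otimes\epsilon'=\epsilon\otimes r'$. So $C^{2e}_{e-1}(E\otimes E)\ne0$, and $\omega^2:A(\Sigma*\Sigma)_{e-1}\to A(\Sigma*\Sigma)_{e+1}$ is not onto. The two spaces have the same dimension.
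\end{proof}

Subdividing the faces of $\Sigma$ that have equal vertex sets would remove this failure. Instead we place $\Sigma$ in the boundary of a ball and pass to an ideal supported off $\Sigma$. The ring $A(\Sigma)$ then survives as Koszul homology.

\begin{proposition}\label{step2}
Let $D=15p+27$. There are a simplicial complex $Z$ of rank $D$ and an ideal $J\subset\F[Z]$, generated by a set $U$ of vertices, such that $J$ and $\F[Z]/J$ have $\LL(D,D)$ and $C^{2D}_{D-1}(J\otimes J)\ne0$.
\end{proposition}
\begin{proof}
\textbf{The ball.} Take $\Sigma$ and $e$ from Proposition \ref{step1}, and put $k=2e+1$, so that $D=e+2k$. Let $B=(o*\Sigma)_\Sigma$ be the cone over $\Sigma$, subdivided relative to its base. Let $U$ be the set of vertices of $B$ outside $\Sigma$. A face of $B$ that meets $U$ is determined by its vertex set.

The link of $o$ in $B$ is $\sd\Sigma$. The link of the barycenter of $o*\tau$ arises from $\partial(o*\tau)*\sd\lk(\tau,\Sigma)$ by stellar subdivisions. So $B$ is hereditary by Corollary \ref{hered}. Let $P$ and $Q$ be simplices with $k$ vertices each. Then
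\[W=B*\partial P*Q\]
is a hereditary homology ball of rank $D$, and each of its interior faces meets $U$.

We will subdivide $W$ at interior faces, always adding the new vertices to $U$, and we will attach further simplices. Throughout, $W$ denotes the current ball and $\Delta\supseteq W$ the current complex. Faces meeting $U$ will remain determined by their vertex sets. Let $J\subset\F[\Delta]$ and $J_W\subset\F[W]$ be the ideals spanned by the monomials on faces meeting $U$. The quotient
\[\mathcal C=\F[\Delta]/J=\F[W]/J_W=\F[\Sigma*\partial P*Q]\]
will never change. It is Cohen--Macaulay of dimension $D-1$, so $J_W$ is Cohen--Macaulay of dimension $D$.

At the start $\Delta=W$. By (L2) and Lemma \ref{simplex}, $J$ has $\LL(D,2e+k+1)$, and hence $\LL(D,D)$.

The ring $\mathcal C$ is the quotient of $\F[\Sigma*P*Q]$ by the nonzerodivisor $x_P$, of degree $k>2e$. Use generic forms to eliminate the variables of $P$ and $Q$. Then $x_P$ acts as zero on $A(\Sigma)$, and both copies of $x_P$ act as zero on $A(\Sigma*\Sigma)$. So for $D$ and $2D$ generic forms, respectively, the Koszul homology modules are
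\begin{equation}\label{koszul}
H_1(\Theta;\mathcal C)\cong A(\Sigma)(-k),\qquad H_2(\Theta;\mathcal C\otimes\mathcal C)\cong A(\Sigma*\Sigma)(-2k).
\end{equation}
The forms induced on $\Sigma$ and on $\Sigma*\Sigma$, including $\omega$, are again generic.

\medskip
\noindent\textbf{Making the $h$-vector symmetric.} Put $h_i=\dim(J/\Theta J)_i$. Our aim is to reach $h_i=h_{D-i}$ for all $i$. We maintain the following two conditions.

(i) The module $J$ has $\LL(D,D)$. In particular $h_i\ge h_{D-i}$ for $i<D/2$.

(ii) The complex $\Delta$ arises from $W$ by attaching simplices $R_\mu\cup\alpha_\mu$, $\mu=1,\dots,n$, with $D$ vertices each, along subcomplexes $N_\mu=\partial R_\mu*\alpha_\mu$ of $W$. Each $R_\mu$ meets $U$, and $|R_\mu|>D/2$. The vertices of $\alpha_\mu$ are interior in $W$ and lie in none of $N_1,\dots,N_{\mu-1}$.

By (ii), $J$ and $\F[\Delta]$ are extensions of $J_W$ and $\F[W]$ by the modules $x_{R_\mu}\F[R_\mu\cup\alpha_\mu]$. So they are Cohen--Macaulay of dimension $D$, and the $\mu$-th simplex adds one to $h_{|R_\mu|}$.

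Suppose that the $h$-vector is not symmetric, and take the largest $i<D/2$ with $h_i>h_{D-i}$. Then $i\ge1$, since $h_0=0$. The step described below lowers $h_i-h_{D-i}$ by one and leaves the other differences unchanged. So the procedure terminates, the chosen values of $i$ weakly decrease, and $D-i\ge|R_\mu|$ for all earlier $\mu$.

Choose $0\ne u\in(J/\Theta J)_i$ with $\omega^{D-2i}u=0$. In degree $i$ we have $J/\Theta J=J_W/\Theta J_W$. The kernel of $J_W/\Theta J_W\to A(W)$ is $H_1(\Theta;\mathcal C)$. By (\ref{koszul}), and since $\Sigma$ is SL, $\omega^{D-2i}$ is injective on the degree $i$ part of this kernel. So the image $\bar u\in A(W)$ is nonzero. By (F1) and (F2) there is an interior face $R$ of size $D-i$ that pairs nontrivially with $\bar u$. Call such faces \emph{active}.

We claim that some active face lies in no $N_\mu$. Otherwise, take the largest $\mu$ such that $N_\mu$ contains an active face $R$. Since $|R|\ge|R_\mu|$, the face $R$ contains a vertex $a\in\alpha_\mu$. Choose $v\in R\setminus a$. Modulo $\Theta$, the variable $x_v$ is a combination of variables outside the $D$-element set $R_\mu\cup\alpha_\mu$. As $R\setminus v$ is interior, it follows that $(R\setminus v)\cup v'$ is active for some $v'\notin R_\mu\cup\alpha_\mu$. This face is not in $N_\mu$. It contains $a$, so it is in no earlier $N_\nu$. By maximality it is in no later one. This contradiction proves the claim.

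Fix an active face $R$ that lies in no $N_\mu$. Its closed star $R*L$ is the same in $\Delta$ and in $W$, and $u$ is nonzero on it. Let $\Delta'=\Stellar(R,\Delta)$, with new vertex $w$. By Lemma \ref{stellar}, the ideal belonging to $\Delta'$ has $\LL(D,D)$. By Lemma \ref{trace}, $C^D_i$ vanishes on the ideal belonging to $\hat\Delta$. Hence it also vanishes on the ideal belonging to the subcomplex $\Delta'\cup\{R\}$ of $\hat\Delta$.

Choose a face $\{a_2,\dots,a_i\}$ of $L$. Subdivide the edges $\{w,a_2\},\dots,\{w,a_i\}$ in turn, with new vertices $w_2,\dots,w_i$. These edges are interior and lie in no $N_\mu$. By Corollary \ref{hered} and Lemma \ref{stellar}, both conclusions of the previous paragraph persist. None of the subdivisions changes the differences $h_j-h_{D-j}$.

Put $\alpha=\{w,w_2,\dots,w_i\}$. The subdivided ball contains $\partial R*\alpha$, and we attach the simplex $R\cup\alpha$ along it. Condition (ii) holds. In degrees up to $D-i$, this attachment has the same effect as adding the face $R$ alone, so $C_i^D$ of the new ideal is zero. The attachment changes $J/\Theta J$ only in degree $D-i$, so the other $C^D_j$ remain zero. Thus (i) holds, and $h_i-h_{D-i}$ has dropped by one.

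\medskip
\noindent\textbf{The square.} Consider the final complex $\Delta$. Tensoring $0\to J\to\F[\Delta]\to\mathcal C\to0$ with itself resolves $\mathcal C\otimes\mathcal C$ by three Cohen--Macaulay modules of dimension $2D$, the last of which is $J\otimes J$. Therefore $H_2(\Theta;\mathcal C\otimes\mathcal C)$ is a submodule of $(J\otimes J)/\Theta(J\otimes J)$.

By (\ref{koszul}) and Proposition \ref{step1}, $\omega^2$ has a kernel on this module in degree $e-1+2k=D-1$. The $h$-vector of $J\otimes J$ is symmetric about $D$. So $\omega^2$ is not onto in degree $D+1$, which says that $C^{2D}_{D-1}(J\otimes J)\ne0$.

Finally, let $Z$ be the simplicial complex formed by the vertex sets of the faces of $\Delta$. Since faces meeting $U$ are determined by their vertex sets, $J$ is isomorphic to the ideal of $\F[Z]$ generated by $U$. The quotient is the face ring of the join of $\partial P*Q$ with a complex of rank $e$. By (L2) and Lemma \ref{simplex} it has $\LL(D-1,2e+k-1)$, and hence $\LL(D,D)$.
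\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Only odd $p$ remains. Take $Z,U,J,D$ from Proposition \ref{step2}, and put
\[g=12D+8,\qquad d=2g+D=375p+691.\]
Let $Z_r$ consist of $r$ copies of $Z$, glued along the subcomplex of faces that miss $U$. Then $\F[Z_r]$ is an extension of $\F[Z]/J$ by the direct sum of $r$ copies of $J$, so it has $\LL(D,D)$. Let $T$ consist of all subsets of size at most $D+1$ of a set with $g$ elements, and put
\[X_r=Y_{r,g}*Z_r*T .\]
By (L2), $X_r$ has $\LL(d,d)$.

The complex $Z_r*T$ has dimension $2D$. By Proposition \ref{embed}(a) it lies in a simplicial homology sphere of rank $4D+2$. By (\ref{dense}), $X_r$ then lies in one of rank $7g/4+4D+2=d$. By Theorem \ref{relative}, $X_r$ is a subcomplex of an SL simplicial homology sphere $K$ of rank $d$.

Let $I_r\subset\F[X_r*X_r]$ be spanned by the monomials whose support contains, in each of the two factors, a facet of $Y_{r,g}$ and a vertex from a copy of $U$. The quotient by $I_r$ has dimension $O(r^{2g+1})$ in each degree. The ideal $I_r$ is a direct sum of $r^{2g+2}$ modules
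\[N=\big(x_G\F[G]\otimes J\otimes\F[T]\big)\otimes\big(x_{G'}\F[G']\otimes J\otimes\F[T]\big),\]
where $G$ and $G'$ are facets of $Y_{r,g}$.

In degrees up to $d+1=2g+D+1$, the module $N$ agrees with $J\otimes J$, tensored with a polynomial ring in $4g$ variables and raised in degree by $2g$. Eliminating these variables uses $4g$ of the $2d$ generic forms and leaves $2D$. Hence
\[C^{2d}_{d-1}(N)\cong C^{2D}_{D-1}(J\otimes J)\ne0 .\]
By Lemma \ref{count}, $C^{2d}_{d-1}(X_r*X_r)\ne0$ for large $r$. Since $X_r*X_r$ is a subcomplex of $K*K$, the map
\[\omega^2:A(K*K)_{d-1}\longrightarrow A(K*K)_{d+1}\]
is not onto. So $K*K$ is not SL.
\end{proof}

The spheres constructed here owe their existence to $2$-torsion in links, and they are not PL spheres. Our argument therefore leaves the following case of Problem \ref{prob} open.

\begin{problem}
Let $p$ be odd, and let $K$ and $L$ be PL spheres that are SL over $\F$. Must $K*L$ be SL over $\F$?
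\end{problem}

\end{document}
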